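\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\sf E}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\zu}{\underline{z}}

\begin{document}

\title{Block-Fading Gaussian Broadcast Channels Without Transmitter State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user block-fading Gaussian broadcast channel is studied, in which each receiver knows its own fading gain and the transmitter knows only the fading distributions. Evaluating the capacity region is a long-standing problem even when these distributions are stochastically ordered, since Gaussian superposition coding is not optimal in general. The region is determined here for long coherence blocks, for any number of users and all stochastically ordered distributions with finite means. An explicit region is shown to be an outer bound for every coherence length $T$ and to be achievable to within $O(T^{-1/3})$. It is obtained from the Gaussian superposition region by replacing each power level with a nonincreasing function of the gain. For two users, the result is extended to the weaker increasing concave order, under which the channel need not be degraded. The optimal power allocation is derived. Finally, the same region is shown to be the exact capacity region of a parallel Gaussian broadcast channel whose ordered gain profiles are known to the transmitter only up to a permutation.
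\end{abstract}

\section{Introduction}

A base station often has to serve its users without knowing their instantaneous channel gains. Receivers can measure these gains from pilots, but reporting them takes time and uplink resources. The basic model for this situation is the fading broadcast channel (BC) with channel state information (CSI) at the receivers only.

The BC was introduced by Cover \cite{Cover}, and the degraded and Gaussian cases were solved by Bergmans \cite{Bergmans} and Gallager \cite{Gallager}. When the transmitter also has CSI, the fading BC splits into parallel Gaussian BCs, and its capacity region is known \cite{Tse,LG}.

Much less is known without transmitter CSI. Tuninetti and Shamai \cite{TS} studied Gaussian inputs and conjectured that they are optimal. Abbe and Zheng \cite{AZ} showed that non-Gaussian inputs can do better. Jafarian and Vishwanath \cite{JV} obtained outer bounds that are tight on part of the boundary for some channels. Tse and Yates \cite{TY} approximated the two-user region to within about six bits per user, and this gap was reduced in \cite{YL}. If the fading distributions are stochastically ordered, the channel is degraded, so that its capacity region can be written with auxiliary random variables. To our knowledge, this expression has not been evaluated for general ordered distributions.

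In this paper, we consider block fading. The gains stay fixed for $T$ symbols and codewords span many blocks, so the rates are ergodic. We give an explicit region $\Rc$ that contains the capacity region for every $T$, including fast fading, and that is its limit as $T\to\infty$. The region $\Rc$ can be strictly larger than the Gaussian superposition region. An example also shows that the capacity region depends on $T$ although the receivers have perfect CSI. We do not determine the exact region for a fixed $T$, or the region for arbitrary unordered distributions.

Our converse follows \cite{TY} in writing rates as integrals of the minimum mean-square error (MMSE) \cite{GSV} against the tails of the fading distributions. It then uses the single-crossing property of the MMSE \cite{GWSV,BPPS}. The main new step is to show that single crossing is the only constraint in long blocks: every nested family of MMSE curves that obeys it is realized by one code. For a single curve, the staircase MMSE of superposition codes is known from \cite{MGS,BS}. To realize $K$ curves at once, we let each power layer carry bits for several users. Power layering over fading blocks goes back to the broadcast approach \cite{SS}, and coding both within and across blocks appears in \cite{SKV}.

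We also treat parallel subchannels whose gains are known up to a permutation, a model studied for one user in \cite{WG}. With several users it is a compound BC. The capacity result of Weingarten {\it et al.} \cite{WLSSV} for such channels needs a fictitious receiver lying between all realizations of one user and all realizations of the next. In our model no such receiver need exist. We replace it by an averaging argument, in the spirit of the use of Han's inequality in multilevel diversity coding \cite{RYH}.

Section~\ref{sec:fad} presents the results for the block-fading BC, and Section~\ref{sec:par} those for the parallel channel. Section~\ref{sec:ex} works out a numerical example, and Section~\ref{sec:con} concludes. Proofs are collected in the Appendix.

\section{Block-Fading BC}\label{sec:fad}

\subsection{Channel Model}

In block $b=1,\dots,B$, the transmitter sends $X_b\in\mathbb{R}^T$ and user $k$ receives
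\begin{align}
Y_{k,b}=\sqrt{S_{k,b}}\,X_b+Z_{k,b},\qquad k=1,\dots,K,
\end{align}
where the noise entries are independent standard Gaussian variables. The gains $S_{k,b}\ge0$ are independent and identically distributed (i.i.d.) over $b$, and are independent of the messages and the noise. User $k$ knows its own gains. We write $F_k(s)=\Pr(S_k>s)$ and assume $0<\E S_k<\infty$. The input satisfies $\sum_b\E\|X_b\|^2\le BTP$. A complex channel reduces to this model, with block length $2T$, once each receiver removes its phase.

User $k$ decodes an independent uniform message $W_k$ of rate $R_k$ nats per symbol. The capacity region $\Cc_T$ is the closure of the set of rate vectors for which the average error probabilities vanish as $B\to\infty$ with $T$ fixed. Let $C(x)=\frac12\ln(1+x)$ and $(x)^+=\max(x,0)$.

\subsection{Capacity Region for Stochastically Ordered Fading}

A {\it power curve} is a nonincreasing function $z:(0,\infty)\to[0,P]$. Let $\Zc$ be the set of all families $\zu=(z_0,\dots,z_K)$ of power curves with
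\[
P\equiv z_0\ge z_1\ge\dots\ge z_K\equiv0 .
\]
Define
\begin{align}
r_k(\zu)=\frac12\int_0^\infty F_k(s)\left[\frac{z_{k-1}(s)}{1+sz_{k-1}(s)}-\frac{z_k(s)}{1+sz_k(s)}\right]ds \label{eq:rk}
\end{align}
and
\begin{align}
\Rc=\bigcup_{\zu\in\Zc}\left\{(R_1,\dots,R_K):\ 0\le R_k\le r_k(\zu),\ k=1,\dots,K\right\}.\label{eq:R}
\end{align}
With $\Lambda=C(P\,\E S_K)$, let
\begin{align}
g_T=\min_{m\in\{1,2,\dots\}}\left[\frac{2\Lambda}{m}+\sqrt{\frac{m\ln2}{T}}+\frac{2m\ln2}{T}\right].\label{eq:gap}
\end{align}
Taking $m$ of order $T^{1/3}$ shows that $g_T=O(T^{-1/3})$.

\begin{theorem}\label{thm:main}
Suppose that $F_1\le F_2\le\dots\le F_K$. For every $T\ge1$,
\begin{enumerate}
\item $\Cc_T\subseteq\Rc$; and
\item if $(R_1,\dots,R_K)\in\Rc$, then $\left((R_1-g_T)^+,\dots,(R_K-g_T)^+\right)\in\Cc_T$.
\end{enumerate}
Hence $\Cc_T\to\Rc$ as $T\to\infty$, and $\Rc$ is the closure of $\bigcup_T\Cc_T$.
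\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:lem} and~\ref{app:main}.
\end{IEEEproof}

Constant curves give $r_k=\E[C(z_{k-1}S_k)-C(z_kS_k)]$, which are the rates of Gaussian superposition coding. In general, $z_k(s)$ is the signal power that a receiver with gain $s$ cannot remove within a block once it knows the messages of users $1,\dots,k$. Knowing these messages shrinks the codebook of each layer. A receiver with a large gain can then decode some layers inside the block, which is why $z_k(s)$ may fall with $s$. The theorem also shows that $\Rc$ is the smallest closed outer bound that holds for all coherence lengths.

\subsection{Two Users Without Degradedness}

For two users, stochastic order can be relaxed to the increasing concave order
\begin{align}
\E\min(S_1,\sigma)\le\E\min(S_2,\sigma)\qquad\text{for all }\sigma>0.\label{eq:icv}
\end{align}
The functions $F_1$ and $F_2$ may now cross.

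\begin{theorem}\label{thm:icv}
If $K=2$ and \eqref{eq:icv} holds, then the conclusions of Theorem~\ref{thm:main} hold with $\Rc$ replaced by
\begin{align}
\Rc'=\bigcup_{\zu\in\Zc}\left\{
\begin{array}{l}
(R_1,R_2):\\
~~0\le R_1\le r_1(\zu),\quad R_2\ge0;\\
~~R_1+R_2\le\min\left[r_1(\zu)+r_2(\zu),\ \E C(PS_2)\right]
\end{array}\right\}.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:icv}.
\end{IEEEproof}

When the second user does not fade, a single power parameter suffices.

\begin{corollary}\label{cor:awgn}
Suppose that $S_2=s_0$ is constant and that $\E S_1\le s_0$. Then
\begin{align}
\Rc'=\bigcup_{0\le\alpha\le P}\left\{
\begin{array}{l}
(R_1,R_2):\\
~~0\le R_1\le\rho(\alpha),\quad R_2\ge0;\\
~~R_1+R_2\le\min\left[\rho(\alpha)+C(\alpha s_0),\ C(Ps_0)\right]
\end{array}\right\}
\end{align}
where $\rho(\alpha)=\E\left[C(PS_1)-C(\alpha\min(S_1,s_0))\right]$.
\end{corollary}
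\begin{IEEEproof}
See Appendix~\ref{app:icv}.
\end{IEEEproof}

Gaussian superposition coding gives the same expression with $S_1$ in place of $\min(S_1,s_0)$. Thus $\rho(\alpha)$ is strictly larger than its Gaussian counterpart whenever $\alpha>0$ and $S_1$ can exceed $s_0$, as it can under Rayleigh fading.

\subsection{Optimal Power Allocation}

In the setting of Theorem~\ref{thm:main}, $\Rc$ is a limit of convex sets and hence convex. Its boundary is therefore described by weighted sum rates. As in the case of full CSI \cite{Tse}, the maximization can be done separately at each power level $y$. The difference is that a level is now shared by several users. For weights $\gamma_1,\dots,\gamma_K\ge0$, define
\begin{align}
u(y)=\max_{\infty=\sigma_0\ge\sigma_1\ge\dots\ge\sigma_K=0}\ \sum_{k=1}^K\gamma_k\int_{\sigma_k}^{\sigma_{k-1}}\frac{F_k(s)}{2(1+sy)^2}\,ds.\label{eq:u}
\end{align}

\begin{theorem}\label{thm:pow}
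The maximum of $\sum_k\gamma_kR_k$ over $\Rc$ equals $\int_0^Pu(y)\,dy$. If $(\sigma_k^\star(y))_k$ is a measurable maximizer in \eqref{eq:u}, then optimal power curves are given by
\begin{align}
\frac{z_k^\star(s)}{1+sz_k^\star(s)}=\int_{\{y\in(0,P):\,\sigma_k^\star(y)>s\}}\frac{dy}{(1+sy)^2}.\label{eq:zstar}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:pow}.
\end{IEEEproof}

For two users, \eqref{eq:u} is a one-dimensional problem: the threshold $\sigma_1^\star(y)$ maximizes $\int_0^\sigma(\gamma_2F_2-\gamma_1F_1)(1+sy)^{-2}ds$ over $\sigma\in[0,\infty]$.

\section{Parallel Gaussian BC with Permuted Gains}\label{sec:par}

\subsection{Channel Model}

There are $L$ subchannels, each used $n$ times, with inputs $X_1,\dots,X_L\in\mathbb{R}^n$ satisfying $\sum_j\E\|X_j\|^2\le nLP$. User $k$ has a nonzero gain profile $\underline{s}_k=(s_{k,1},\dots,s_{k,L})$, listed in nondecreasing order. It receives
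\begin{align}
\sqrt{s_{k,j}}\,X_{\pi(j)}+Z_{k,j},\qquad j=1,\dots,L,
\end{align}
where the noise is standard Gaussian and $\pi$ is a permutation. The permutation is fixed during the transmission and is known only to that user. Each user must decode its message for every $\pi$. Rates are normalized by $nL$.

\subsection{Capacity Region}

\begin{theorem}\label{thm:par}
Suppose that $s_{k,j}\le s_{k+1,j}$ for all $k<K$ and all $j$. Then the capacity region is exactly the region $\Rc$ of \eqref{eq:R} with
\[
F_k(s)=\frac1L\,\bigl|\{j:s_{k,j}>s\}\bigr| .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:par}.
\end{IEEEproof}

No limit in $L$ is involved, and correlating the inputs of different subchannels does not help. If there are two gain values and user $k$ has $k$ strong subchannels, Theorem~\ref{thm:par} is a Gaussian counterpart of symmetrical multilevel diversity coding \cite{RYH}.

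\section{Numerical Example}\label{sec:ex}

Rates in this section are in bits. Let $P=1$, let $S_1$ be uniform on $\{0,255\}$, and let $S_2$ be uniform on $\{15,255\}$. Write $e(s)=z_1(s)/(1+sz_1(s))$, so that $0\le e(s)\le1/(1+s)$. From \eqref{eq:rk},
\begin{align}
r_1=2-\frac{1}{4\ln2}\int_0^{255}e\,ds,\qquad
r_2=\frac{1}{2\ln2}\int_0^{15}e\,ds+\frac{1}{4\ln2}\int_{15}^{255}e\,ds.\label{eq:exr}
\end{align}
Hence $r_1+r_2\le3$ and $2r_1+r_2\le4$. The curves $z_1\equiv0$, $z_1\equiv1$ and $z_1(s)=\mathbf 1\{s\le15\}$ give the points $(2,0)$, $(0,3)$ and $(1,2)$. Therefore
\[
\Rc=\{R_1,R_2\ge0:\ R_1+R_2\le3,\ 2R_1+R_2\le4\}.
\]
In contrast, a constant curve $z_1\equiv\alpha\in[0,1]$ gives
\[
3r_1+2r_2=6+\frac14\log_2\frac{(1+15\alpha)^2}{1+255\alpha}\le6 .
\]
Time sharing among such power splits thus yields only the triangle $3R_1+2R_2\le6$, whereas the corner $(1,2)$ has $3R_1+2R_2=7$.

The corner is approached as follows. Each block uses one codebook of rate just below $4$. Half of its index is a symbol of an erasure code for $W_1$ that runs across blocks, and the other half belongs to $W_2$. Both users decode the blocks of gain $255$ and so recover $W_1$. In a block of gain $15$, user 2 is then left with a codebook of rate just below $2$, which it can decode.

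The corner does not belong to $\Cc_T$ for any finite $T$. Indeed, \eqref{eq:exr} gives
\begin{align}
7-3r_1-2r_2=\frac1{4\ln2}\left[\int_0^{15}\Bigl(\frac1{1+s}-e\Bigr)ds+\int_{15}^{255}e\,ds\right].\label{eq:def}
\end{align}
In the converse of Theorem~\ref{thm:main}, $e$ is the conditional MMSE per coordinate of a $T$-dimensional input. Its derivative is $-T^{-1}\E\,{\rm tr}(\Sigma^2)$, where $\Sigma$ is the posterior covariance \cite{PP,BPPS}. Since ${\rm tr}\,\Sigma$ is at most the posterior mean of $\|Z\|^2/s$, we have $|e'(s)|\le(T+2)/s^2$. So $e$ cannot drop abruptly from $1/16$ to $0$ at $s=15$, and \eqref{eq:def} is at least a positive constant that depends only on $T$. Since $\Cc_T\to\Rc$, the capacity region depends on $T$.

By Theorem~\ref{thm:par}, the same quadrilateral is the exact capacity region of the parallel channel with profiles $(0,255)$ and $(15,255)$.

\section{Conclusion}\label{sec:con}

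We have determined the capacity region of the block-fading Gaussian BC with receiver CSI in the limit of long blocks, for $K$ stochastically ordered users and for two users in increasing concave order. We have also obtained the exact capacity region of the parallel Gaussian BC with permuted, ordered gains. In all three cases Gaussian layers suffice, provided that a layer may be shared by several users and decoded within a block. The exact region for fixed $T$ and the general unordered case remain open.

\appendix

Throughout, $Y(s)$ denotes the path $(tX+N(t))_{0\le t\le s}$, where $N$ is a standard Brownian motion of the same dimension as $X$. As an observation of $X$, it is equivalent to $\sqrt sX+Z$, and it contains $Y(t)$ for every $t\le s$. We call $U_0,U_1,\dots$ {\it nested} if each is a function of the next. For a power curve $z$, let
\begin{align}
\varphi_z(s)=\frac12\int_0^s\frac{z(t)}{1+tz(t)}\,dt .
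\end{align}
Then $r_k(\zu)=\E[\varphi_{z_{k-1}}(S_k)-\varphi_{z_k}(S_k)]$ by Fubini's theorem.

\subsection{Two Lemmas}\label{app:lem}

The first lemma restates the single-crossing property \cite{GWSV,BPPS}. We include its short proof.

\begin{lemma}\label{lem:conv}
Let $X\in\mathbb{R}^n$ satisfy $\E\|X\|^2\le nP$. Let $U_0,\dots,U_K$ be nested, with $(X,U_K)$ independent of $N$. Then there are power curves $z_0\ge\dots\ge z_K$ such that $I(X;Y(s)|U_k)=n\varphi_{z_k}(s)$ for all $s$ and $k$.
\end{lemma}
\begin{IEEEproof}
Let $e_k(s)=\frac1n\E\|X-\E[X|U_k,Y(s)]\|^2$. The I-MMSE relation \cite{GSV} states that $I(X;Y(s)|U_k)=\frac n2\int_0^se_k(t)\,dt$.

Fix $0\le s<s'$, and let $c_i$ be the conditional variance of the $i$th coordinate of $X$ given $(U_k,Y(s))$. The increment of the path from $s$ to $s'$ is an observation with gain $s'-s$ and independent noise. Estimating linearly from it leaves an error of $c_i/(1+(s'-s)c_i)$. By Jensen's inequality,
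\begin{align}
e_k(s')\le\frac{e_k(s)}{1+(s'-s)e_k(s)}.\label{eq:sc}
\end{align}
Since $e_k(0)\le P$, this gives $e_k(s)\le P/(1+sP)$. Hence $e_k(s)=z_k(s)/(1+sz_k(s))$ for a unique $z_k(s)\in[0,P]$. Inequality \eqref{eq:sc} now reads $z_k(s')\le z_k(s)$. Finally, nesting gives $e_{k-1}\ge e_k$, and so $z_{k-1}\ge z_k$.
\end{IEEEproof}

The second lemma shows that every family in $\Zc$ is approximately realizable. Let $\bar s=\E S_K$, so that $\Lambda=C(\bar sP)$.

\begin{lemma}\label{lem:ach}
Let $\zu\in\Zc$ and $c>0$, and let $m,T\ge1$ be integers. There are nested $U_0,\dots,U_K$ and a function $X\in\mathbb{R}^T$ of $U_K$ such that $\E\|X\|^2=TP$, $U_K$ takes finitely many values given $U_0$, and, for all $s$ and $k$,
\begin{align}
-\sqrt{\frac{m\ln2}T}-\frac{m\ln2}T\ \le\ \frac{I(X;Y(s)|U_k)}T-\varphi_{z_k}(\min(s,c))\ \le\ \frac{m\ln2}T+\Bigl(1+\frac s{\bar s}\Bigr)\frac\Lambda m .\label{eq:lem2}
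\end{align}
\end{lemma}
\begin{IEEEproof}
Set every curve, including $z_0$, to zero for $s>c$. This turns $\varphi_{z_k}(\min(s,c))$ into $\varphi_{z_k}(s)$. Define
\[
v(s,y)=\frac{s}{2(1+sy)},\qquad \sigma_k(y)=\sup\{s:z_k(s)>y\},
\]
with $\sup\emptyset=0$. Then $c\ge\sigma_0\ge\dots\ge\sigma_K=0$ and $\int_0^xv(s,y)\,dy=C(sx)$. Since $z/(1+tz)=\int_0^z(1+ty)^{-2}dy$, Fubini's theorem gives
\begin{align}
\varphi_{z_k}(s)=\int_0^Pv\bigl(\min(s,\sigma_k(y)),y\bigr)\,dy.\label{eq:layer}
\end{align}

{\it Construction.} Choose $0=y_0<\dots<y_m=P$ so that $v(\bar s,\cdot)$ has integral $\Lambda/m$ over each interval $D_\ell=(y_{\ell-1},y_\ell]$. Let $p_\ell=y_\ell-y_{\ell-1}$ and
\[
\beta_{k,\ell}=\left\lceil\frac T{\ln2}\int_{D_\ell}v(\sigma_k(y),y)\,dy\right\rceil ,
\]
so that $\beta_{0,\ell}\ge\dots\ge\beta_{K,\ell}=0$. For layer $\ell$, draw $2^{\beta_{0,\ell}}$ independent $\mathcal N(0,p_\ell I_T)$ codewords, and select one of them, $G_\ell$, by a uniform string of $\beta_{0,\ell}$ bits. All codebooks and strings are independent. Let $X=\sum_\ell G_\ell$. Let $U_k$ consist of all codebooks and the first $\beta_{0,\ell}-\beta_{k,\ell}$ bits of each string. Given $U_k$, layer $\ell$ is uniform over a subcodebook of $2^{\beta_{k,\ell}}$ codewords.

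{\it Upper bound.} Let $y^*=z_k(s)$, and let $y_\ell$ be the smallest grid point with $y_\ell\ge y^*$. Reveal the indices of the layers above $y_\ell$, and apply the maximum-entropy bound to the other layers, whose total power is $y_\ell$. This gives
\[
\frac{I(X;Y(s)|U_k)}T\le\int_{y_\ell}^Pv(\sigma_k(y),y)\,dy+\frac{m\ln2}T+\int_0^{y_\ell}v(s,y)\,dy .
\]
Since $z_k$ is nonincreasing, $\sigma_k(y)\ge s$ for $y<y^*$ and $\sigma_k(y)\le s$ for $y>y^*$. By \eqref{eq:layer}, the sum of the two integrals exceeds $\varphi_{z_k}(s)$ by at most $\int_{y^*}^{y_\ell}v(s,y)\,dy$. This is at most $(1+s/\bar s)\Lambda/m$, because $v(s,y)\le\max(1,s/\bar s)\,v(\bar s,y)$.

{\it Lower bound.} Take $Y=\sqrt sX+Z$. For $A\subseteq[m]=\{1,\dots,m\}$, put $\beta_A=\sum_{\ell\in A}\beta_{k,\ell}$ and $\bar p_A=\sum_{\ell\notin A}p_\ell$. Let $q_A$ be the Gaussian density with mean $\sqrt s\sum_{\ell\in A}G_\ell$ and covariance $(1+s\bar p_A)I_T$. Then
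\[
I(X;Y|U_k)=\E\ln\frac{q_{[m]}(Y)}{p(Y|U_k)} .
\]
The density $p(\cdot|U_k)$ is an average over all index tuples of the subcodebooks. The tuples that agree with the transmitted tuple exactly on $A$ form a fraction at most $2^{-\beta_A}$ of the total. For each such tuple, averaging its term over the untransmitted codewords gives $q_A(Y)$. By Jensen's inequality,
\begin{align*}
I(X;Y|U_k)&\ge-\E\ln\sum_A2^{-\beta_A}\frac{q_A(Y)}{q_{[m]}(Y)}\\
&\ge\E\min_A\left[\beta_A\ln2+TC(s\bar p_A)+\frac{\chi_A-\|Z\|^2}2\right]-m\ln2,
\end{align*}
where $\chi_A=\|Z+\sqrt s\sum_{\ell\notin A}G_\ell\|^2/(1+s\bar p_A)$ is chi-squared with $T$ degrees of freedom.

Since $v(s,y)$ is nonincreasing in $y$, we have $C(s\bar p_A)\ge\sum_{\ell\notin A}\int_{D_\ell}v(s,y)\,dy$. Hence, by \eqref{eq:layer},
\[
\beta_A\ln2+TC(s\bar p_A)\ge T\varphi_{z_k}(s)\qquad\text{for every }A.
\]
Moreover, $\E e^{\theta(T-\chi_A)}=e^{\theta T}(1+2\theta)^{-T/2}\le e^{\theta^2T}$ for $\theta>0$. It follows that
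\[
\E\max_A(T-\chi_A)\le\inf_{\theta>0}\left[\frac{m\ln2}\theta+\theta T\right]=2\sqrt{Tm\ln2}.
\]
Together with $\E\|Z\|^2=T$, these bounds prove the left side of \eqref{eq:lem2}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The region $\Cc_T$ depends only on the marginal channels. We may therefore generate $S_{1,b}\le\dots\le S_{K,b}$ as quantiles of one uniform variable $\xi_b$, and give user $k$ the observation $V_{k,b}=(\xi_b,Y_b(S_{k,b}))$. Given its own gain, the extra information in $\xi_b$ is irrelevant to that user. Now $V_{k-1,b}$ is a function of $V_{k,b}$. With one block as a letter, the channel is a degraded memoryless BC.

\subsubsection*{Achievability}

The superposition coding theorem \cite{Bergmans,EK} states that the rates $TR_k=I(U_k;V_k|U_{k-1})$ are achievable for any Markov chain $U_0\to\dots\to U_K\to X$ with $\E\|X\|^2\le TP$. Here $U_0$ is a time-sharing variable.

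Take the variables of Lemma~\ref{lem:ach}. By Carath\'eodory's theorem, $U_0$ can be restricted to finitely many values without changing the $K$ rates or the power. Thus the coding theorem is needed only for finite input alphabets. We have
\[
I(U_k;V_k|U_{k-1})=I(X;V_k|U_{k-1})-I(X;V_k|U_k).
\]
Apply the left side of \eqref{eq:lem2} to the first term and the right side to the second, and average over $S_k$. Since $\E S_k\le\bar s$, the rate of user $k$ is at least
\[
\E\left[\varphi_{z_{k-1}}(\min(S_k,c))-\varphi_{z_k}(\min(S_k,c))\right]-\frac{2\Lambda}m-\sqrt{\frac{m\ln2}T}-\frac{2m\ln2}T .
\]
Choosing the best $m$ and letting $c\to\infty$ proves the second claim.

\subsubsection*{Converse}

We follow Gallager's argument \cite{Gallager}. Let $W^k=(W_1,\dots,W_k)$ and $U_{k,b}=(W^k,V_k^{b-1})$, with $U_{0,b}$ constant. These variables are nested in $k$. By Fano's inequality, for some $\epsilon$ that vanishes as $B\to\infty$,
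\begin{align*}
BT(R_k-\epsilon)&\le\sum_bI(W_k;V_{k,b}|W^{k-1},V_k^{b-1})\\
&\le\sum_bI(U_{k,b};V_{k,b}|U_{k-1,b})\\
&=\sum_b\left[I(X_b;V_{k,b}|U_{k-1,b})-I(X_b;V_{k,b}|U_{k,b})\right],
\end{align*}
where the second line holds because $(W^{k-1},V_k^{b-1})$ determines $U_{k-1,b}$.

Let $J$ be an independent uniform block index, and apply Lemma~\ref{lem:conv} to $X=X_J$ and $U_k=(J,U_{k,J})$. The gain and noise of block $J$ are independent of $(X,U_K)$, so
\[
R_k-\epsilon\le\E[\varphi_{z_{k-1}}(S_k)-\varphi_{z_k}(S_k)].
\]
Replacing $z_0$ by $P$ and $z_K$ by $0$ can only increase the right side. Hence $R_k-\epsilon\le r_k(\zu)$ for some $\zu\in\Zc$ and all $k$.

By Helly's selection theorem, every sequence in $\Zc$ has a pointwise convergent subsequence. The integrand in \eqref{eq:rk} is bounded by the integrable function $PF_k$. Hence $\Rc$ is compact, and letting $\epsilon\to0$ proves the first claim.

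\subsection{Proof of Theorem~\ref{thm:icv} and Corollary~\ref{cor:awgn}}\label{app:icv}

Here let $V_k=(S_k,Y_k)$. For any input with finite power, the MMSE is nonincreasing in $s$ and tends to zero. Thus $s\mapsto I(X;Y(s))$ is a nonnegative mixture of the functions $\min(s,\sigma)$. Condition \eqref{eq:icv} then gives $I(X;V_1)\le I(X;V_2)$, that is, user 2 is more capable.

By El Gamal's theorem \cite{EG,EK}, the capacity region of a more capable BC is the closure of the union, over $U\to X\to(V_1,V_2)$, of the regions
\begin{align}
TR_1\le I(U;V_1),\qquad T(R_1+R_2)\le\min\left[I(U;V_1)+I(X;V_2|U),\ I(X;V_2)\right].\label{eq:mc}
\end{align}
Its converse uses only Fano's inequality, the chain rule, Csisz\'ar's sum identity and the more capable property. All the terms involved are finite here, so it applies under the constraint $\E\|X\|^2\le TP$.

\subsubsection*{Achievability}

Use Lemma~\ref{lem:ach} with $U=U_1$, and time-share over $U_0$. Note that \eqref{eq:icv} implies $\E S_1\le\E S_2=\bar s$. Up to terms that vanish as $c\to\infty$,
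\[
\frac{I(U;V_1|U_0)}T\ge r_1-g_T,\qquad
\frac{I(X;V_2|U)}T\ge r_2-g_T,\qquad
\frac{I(X;V_2|U_0)}T\ge\E C(PS_2)-g_T .
\]
Let $(R_1,R_2)$ satisfy the inequalities of $\Rc'$ for $\zu$. If both rates exceed $g_T$, then $(R_1-g_T,R_2-g_T)$ satisfies \eqref{eq:mc}. Otherwise the reduced pair has at most one nonzero entry. That entry is at most the single-user capacity $\E C(PS_k)$, and so is achievable.

\subsubsection*{Converse}

Let $z_1$ be the curve that Lemma~\ref{lem:conv} assigns to $U$. The maximum-entropy bound gives $I(X;V_k)\le T\,\E C(PS_k)$. Hence
\[
I(U;V_1)=I(X;V_1)-I(X;V_1|U)\le Tr_1,\qquad I(X;V_2|U)=Tr_2,
\]
and \eqref{eq:mc} implies the inequalities of $\Rc'$. This region is compact for the same reason as $\Rc$.

\subsubsection*{The corollary}

Condition \eqref{eq:icv} holds because $\E\min(S_1,\sigma)\le\min(s_0,\sigma)$. Given $z_1$, choose $\alpha\in[0,P]$ with $C(\alpha s_0)=\varphi_{z_1}(s_0)=r_2$. Since $z_1-\alpha$ is nonincreasing, the function $\varphi_{z_1}(s)-C(\alpha s)$ is first nondecreasing and then nonincreasing. It vanishes at $0$ and at $s_0$, so it is nonnegative between them. Therefore $\varphi_{z_1}(s)\ge C(\alpha\min(s,s_0))$ for all $s$, and $r_1\le\rho(\alpha)$. The curve $\alpha\mathbf 1\{s\le s_0\}$ attains $r_1=\rho(\alpha)$ and $r_2=C(\alpha s_0)$.

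\subsection{Proof of Theorem~\ref{thm:pow}}\label{app:pow}

Let $w_s(y)=(1+sy)^{-2}$. Given $\zu\in\Zc$, put $\sigma_k(y)=\sup\{s:z_k(s)>y\}$. By Fubini's theorem,
\begin{align}
r_k(\zu)=\frac12\int_0^P\int_{\sigma_k(y)}^{\sigma_{k-1}(y)}F_k(s)\,w_s(y)\,ds\,dy.\label{eq:band}
\end{align}
Hence $\sum_k\gamma_kr_k\le\int_0^Pu(y)\,dy$.

For the reverse inequality, note that the objective in \eqref{eq:u} is jointly continuous in $y$ and the thresholds, which range over a compact subset of $[0,\infty]^{K+1}$. So a measurable maximizer exists. Let $A_k(s)=\{y\in(0,P):\sigma_k^\star(y)>s\}$, and define $z_k^\star$ by \eqref{eq:zstar}, that is,
\[
\int_0^{z_k^\star(s)}w_s=\int_{A_k(s)}w_s .
\]
Then $P=z_0^\star\ge\dots\ge z_K^\star=0$, and \eqref{eq:band} holds for $\zu^\star$ with the thresholds $\sigma_k^\star$. It remains to show that $z_k^\star$ is nonincreasing.

Let $s<s'$, and choose $x$ with $\int_0^xw_s=\int_{A_k(s')}w_s$. Since $A_k(s')\subseteq A_k(s)$, we have $x\le z_k^\star(s)$. The ratio $w_{s'}/w_s$ is decreasing in $y$. Among sets of equal $w_s$-mass, an initial interval therefore has the largest $w_{s'}$-mass. Thus $\int_{A_k(s')}w_{s'}\le\int_0^xw_{s'}$, which gives $z_k^\star(s')\le x\le z_k^\star(s)$.

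\subsection{Proof of Theorem~\ref{thm:par}}\label{app:par}

\subsubsection*{Achievability}

Let $S_k$ be a uniformly chosen entry of $\underline s_k$. These gains are stochastically ordered. Take a code for the block-fading BC with these gains and error probabilities at most $\epsilon$, and use $L$ copies of it with independent messages. Draw i.i.d. uniform shifts $\tau_b\in\mathbb Z_L$, and send block $b$ of copy $i$ on subchannel $i+\tau_b$ modulo $L$.

For every $k$ and $\pi$, each copy sees i.i.d. gains distributed as $S_k$. Summed over copies, users and permutations, the error probability averaged over the shifts is at most $KL\,L!\,\epsilon$. Some fixed sequence of shifts does at least as well. Hence every $\Cc_T$ is achievable, and so is $\Rc$ by Theorem~\ref{thm:main}.

\subsubsection*{Converse}

Let $X=(X_1,\dots,X_L)$, and let $Y_j(s)$ be the output path of subchannel $j$, with independent Brownian motions for different $j$. Let $\Pi$ be a uniform permutation independent of everything else. For $a\in[0,\infty)^L$ and $0\le k\le K$, define
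\[
f_k(a)=I\left(X;(Y_{\Pi(j)}(a_j))_{j\le L}\,\middle|\,W^k,\Pi\right).
\]
This function is symmetric in the entries of $a$. Fano's inequality, averaged over permutations, gives $nL(R_k-\epsilon)\le f_{k-1}(\underline s_k)-f_k(\underline s_k)$. Summing over the first $k$ users,
\begin{align}
nL\sum_{i=1}^k(R_i-\epsilon)\le f_0(\underline s_1)+\sum_{i=1}^{k-1}\left[f_i(\underline s_{i+1})-f_i(\underline s_i)\right]-f_k(\underline s_k).\label{eq:cum}
\end{align}

Write $\tilde X=X_{\Pi(L)}$ and $\tilde Y=Y_{\Pi(L)}$, so that $\E\|\tilde X\|^2\le nP$. For $d\in[0,\infty)^{L-1}$, let
\[
H_k(d)=\left(W^k,\Pi,(Y_{\Pi(j)}(d_j))_{j<L}\right).
\]
For $t\le t'$, the chain rule gives
\begin{align}
f_k(d,t')-f_k(d,t)=I\left(\tilde X;\tilde Y(t')\,\middle|\,\tilde Y(t),H_k(d)\right).\label{eq:inc}
\end{align}
This increment is nonincreasing in each entry of $d$. Indeed, raising an entry adds to the conditioning, and the added variables are independent of $\tilde Y(t')$ given $(\tilde X,\tilde Y(t),H_k(d))$.

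Now let $d_k=(s_{k,1},\dots,s_{k,L-1})$, the profile with its largest entry removed, and let $U_k=H_k(d_k)$. Since the profiles are ordered, $U_1,\dots,U_K$ are nested. They are also independent, jointly with $\tilde X$, of the noise in $\tilde Y$. By Lemma~\ref{lem:conv}, there are power curves $z_1\ge\dots\ge z_K$ such that the increment \eqref{eq:inc} at $d=d_k$ equals $n[\varphi_{z_k}(t')-\varphi_{z_k}(t)]$. Put $z_0\equiv P$ and $\Phi_k(a)=n\sum_j\varphi_{z_k}(a_j)$. We bound the three kinds of terms in \eqref{eq:cum}.

First, the maximum-entropy bound and the concavity of $C$ give
\begin{align}
f_0(\underline s_1)\le\Phi_0(\underline s_1).\label{eq:b0}
\end{align}

Next, go from the zero vector to $\underline s_k$ by raising the entries one at a time, smallest first. When entry $j$ is raised, the other entries are $(s_{k,1},\dots,s_{k,j-1},0,\dots,0)\le d_k$. Each increment is therefore at least its value at $d_k$, and
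\begin{align}
f_k(\underline s_k)\ge\Phi_k(\underline s_k).\label{eq:b1}
\end{align}

Finally, go from $\underline s_k$ to $\underline s_{k+1}$ one entry at a time. When entry $j$ is raised, the other entries are at least
\[
(s_{k,1},\dots,s_{k,j-1},s_{k,j+1},\dots,s_{k,L})\ge d_k .
\]
Each increment is therefore at most its value at $d_k$, and
\begin{align}
f_k(\underline s_{k+1})-f_k(\underline s_k)\le\Phi_k(\underline s_{k+1})-\Phi_k(\underline s_k).\label{eq:b2}
\end{align}

Substitute \eqref{eq:b0}--\eqref{eq:b2} into \eqref{eq:cum}, and replace $z_K$ by $0$, which can only increase the bound. This gives $\sum_{i\le k}(R_i-\epsilon)\le\sum_{i\le k}r_i(\zu)$ for all $k$. Since $\Rc$ is compact, letting $\epsilon\to0$ yields a point $(r_1,\dots,r_K)\in\Rc$ with
\[
\sum_{i\le k}R_i\le\sum_{i\le k}r_i,\qquad k=1,\dots,K.
\]
Thus $(R_1,\dots,R_K)$ is obtained from this point by moving rate from weaker to stronger users and by reducing rates. Each $\Cc_T$ is closed under these operations, because a stronger user can simulate a weaker one and decode its message. By Theorem~\ref{thm:main}, $\Rc$ is closed under them as well. Hence $(R_1,\dots,R_K)\in\Rc$.

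\end{document}
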